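# Exact energy relaxation laws in boundary-cooled one-dimensional lattices with next-nearest-neighbor coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a thermalized chain of $N$ particles with next-nearest-neighbor (NNN) coupling $\gamma$ loses energy through friction at its free ends. For the harmonic chain we prove an exact large-$N$ relaxation law in the variable $\tau=t/N$, for every $\gamma\ge0$ and every friction strength. Its tail is proportional to $\tau^{-1/2}$ for $\gamma<1/4$, to $\tau^{-1/6}$ at $\gamma=1/4$, and to $\tau^{-1/2}\ln\tau$ for $\gamma>1/4$, with explicit amplitudes. The first two laws hold throughout $N\ll t\ll N^3$ and $N\ll t\ll N^7$, respectively. The steady decrease of the exponent with $\gamma$ seen in simulations is therefore not asymptotic. The Fermi-Pasta-Ulam-Tsingou-$\beta$ (FPUT-$\beta$) chain has the same limit when its temperature satisfies $TN\ln N\to0$. For a dense set of couplings above $1/4$ and suitable $N$, we also prove that nonlinearity speeds up the final relaxation.

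**Keywords:** Energy relaxation; Next-nearest-neighbor coupling; Boundary damping

## 1. Introduction

A lattice cooled through its boundary can retain energy for a very long time. Tsironis and Aubry [1] observed this in chains with on-site potentials and traced it to discrete breathers (DBs). Piazza, Lepri and Livi [2] then showed that even the harmonic nearest-neighbor chain relaxes slowly. To first order in the friction $\eta$ they obtained $E(t)/E(0)=e^{-2\eta t/N}I_0(2\eta t/N)$, which has a $t^{-1/2}$ tail (see also [3]).

Xu, Zhang, Zhong, Xiong and Xiong [4] added NNN coupling and simulated the cooling. They reported a stretched exponential, then an exponential, and finally a power law $t^{-\mu}$. Their harmonic fits are $\mu=0.54,\ 0.52,\ 0.16,\ 0.13$ at $\gamma=0,\ 0.025,\ 0.25,\ 0.4$. They found larger exponents for the FPUT-$\beta$ chain and attributed the difference to mobile DBs.

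Rigorous work has addressed related quantities. Komorowski, Olla, Ryzhik and Spohn [5] used Laplace transforms to derive the absorption probability of a phonon at one thermostat in an infinite chain with unimodal dispersion. Becker, Menegaki and Yu [6] studied the spectral gap of pinned NNN chains. They identified the threshold $\gamma=1/4$ and found undamped modes for a dense set of larger couplings. Slow dissipation caused by DBs is analyzed in [7]. These results do not give the total energy of a long chain, which involves all its modes and arbitrarily many reflections.

Here we compute that energy without expanding in $\eta$ or $\gamma$, and replace the fitted harmonic exponents by exact laws. Section 2 defines the models. Section 3 expresses the energy through a reflection coefficient. Section 4 contains the theorems and their proofs, and Section 5 summarizes them and their limits.

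## 2. Models

Let $N\ge3$ and $L=N-1$. The Hamiltonian is

$$H=\sum_{n=0}^{L}\frac{p_n^2}{2}+\sum_{n=0}^{L-1}V(x_{n+1}-x_n)+\gamma\sum_{n=0}^{L-2}V(x_{n+2}-x_n),$$

with $V(\xi)=\xi^2/2$ (harmonic) or $V(\xi)=\xi^2/2+\xi^4/4$ (FPUT-$\beta$). Displacements are taken modulo translations, so phase space has dimension $2N-1$.

The initial state has the Gibbs distribution at temperature $T$. For $t>0$, forces $-\eta p_0$ and $-\eta p_L$ with $\eta>0$ act on the ends. We write $E(t)$ for the mean energy and $D(t)=-\ln[E(t)/E(0)]$. The ratio $E(t)/E(0)$ is denoted $R_N(t)$ for the harmonic chain and $R_N^\beta(t)$ for the FPUT-$\beta$ chain.

The dispersion relation is $\omega_q^2=4\sin^2(q/2)+4\gamma\sin^2q$, and the phonon speed is $v=|d\omega_q/dq|$. The largest frequency is $\omega_*=2$ for $\gamma\le1/4$, and $\omega_*=(1+4\gamma)/(2\sqrt\gamma)$ otherwise.

**Unfolding.** Extend $x$ to a ring of $2L$ sites by $x_{-n}=x_n$. The two NNN bonds centered at $0$ and $L$ are unstretched, so the ring has exactly twice the potential energy of the chain. Let $K$ be the harmonic stiffness matrix of the chain and let $M=\mathrm{diag}(\frac12,1,\dots,1,\frac12)$. The even modes of the ring give

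$$K\cos(qn)=\omega_q^2M\cos(qn),\qquad q=\pi j/L,\quad 0\le j\le L.\tag{1}$$

**Channels.** For $\gamma>0$, the equation $\omega_k^2=\omega^2$ has two roots in $\cos k$:

$$1+4\gamma\cos k_{1,2}=\pm\Delta,\qquad \Delta^2=(1+4\gamma)^2-4\gamma\omega^2.$$

For $\gamma=0$ there is only $k_1$. We choose $\operatorname{Im}k_a>0$ when $\operatorname{Im}\omega>0$, and take limits for real $\omega$. The slowness of channel $a$ is

$$u_a=\frac{dk_a}{d\omega}=\frac{\omega}{\sin k_a\,(1+4\gamma\cos k_a)}.\tag{2}$$

For $0<\omega<\omega_*$, a channel is *open* if $k_a$ is real, and then $u_a=1/v>0$. Otherwise it is *closed*, with $\cos k_a<-1$ and $u_a$ imaginary. One channel is open below $\omega=2$. Both are open for $2<\omega<\omega_*$, a range that exists only when $\gamma>1/4$. On each open branch $|dq|=u_a\,d\omega$.

We also set $b=\eta-i\omega/2$. For real $\omega$, let

$$g=\operatorname{Re}\frac1b=\frac{\eta}{\eta^2+\omega^2/4},\qquad g_0=g(2)=\frac{\eta}{1+\eta^2},\qquad g_*=g(\omega_*).$$

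## 3. Method

Give phase space the norm $\|z\|^2=2H_{\rm harmonic}(z)$, and write the damped harmonic dynamics as $\dot z=Az$. The Gibbs covariance is $T$ times the identity. Hence, with the Hilbert-Schmidt norm,

$$R_N(t)=\|e^{tA}\|_{\rm HS}^2/(2N-1).$$

The symmetry $n\mapsto L-n$ splits phase space into sectors $\sigma=\pm1$. In each sector $A+A^{\mathsf T}=-2\eta f_\sigma f_\sigma^{\mathsf T}$, where $f_\sigma$ has $x=0$ and $p=(\delta_0+\sigma\delta_L)/\sqrt2$. Define

$$c_\sigma(\omega)=f_\sigma^{\mathsf T}(-i\omega-A)^{-1}f_\sigma,\qquad S_\sigma=1-2\eta c_\sigma.$$

The reflection coefficient $S_\sigma$ is the characteristic function of the sector in the sense of Livšic [8].

**Lemma 1.** The function $R_N$ is convex and nonincreasing, with $R_N'\ge-4\eta/(2N-1)$. For $\lambda>0$, put $\varepsilon=\lambda/(2L)$ and $\Lambda_N(\lambda)=\lambda\int_0^\infty e^{-\lambda\tau}R_N(L\tau)\,d\tau$. Then

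$$(L+\tfrac12)\,[1-\Lambda_N(\lambda)]=\sum_\sigma\frac1{4\pi\varepsilon}\int_0^\infty\big(1-|S_\sigma(\omega+i\varepsilon)|^2\big)\,d\omega.\tag{3}$$

*Proof.* Differentiating $\operatorname{tr}(e^{tA}e^{tA^{\mathsf T}})$ gives

$$(2N-1)R_N'=-2\eta\sum_\sigma\|e^{tA}f_\sigma\|^2.$$

Since $e^{tA}$ is a contraction, the first assertions follow.

Let $z=(\varepsilon-i\omega-A)^{-1}f_\sigma$. Taking the real part of $\langle z,f_\sigma\rangle$ gives $\operatorname{Re}c_\sigma=\varepsilon\|z\|^2+\eta|c_\sigma|^2$, that is,

$$1-|S_\sigma(\omega+i\varepsilon)|^2=4\eta\varepsilon\|z\|^2.\tag{4}$$

Integrate $\Lambda_N$ by parts, apply Plancherel's theorem, and use evenness in $\omega$ to obtain (3). ∎

**Lemma 2.** For $\operatorname{Im}\omega>0$ we have $c_\sigma=W/(1+bW)$, where

$$W=\frac2L\sum_{\substack{q\in(-\pi,\pi]\\ e^{iqL}=\sigma}}\frac{-i\omega}{\omega_q^2-\omega^2}=\sum_a u_a\frac{1+\zeta_a}{1-\zeta_a},\qquad \zeta_a=\sigma e^{ik_aL}.\tag{5}$$

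*Proof.* With $s=-i\omega$, the function $c_\sigma$ is the Laplace transform of $p_0(t)$ for the initial data $x=0$, $p=\delta_0+\sigma\delta_L$. The transformed equation of motion is

$$(K+s^2M)\hat x=(1-bc_\sigma)(\delta_0+\sigma\delta_L).$$

Expand in the basis (1). Its squared $M$-norms are $L/2$, except at $q=0,\pi$, where they are $L$. This gives $c_\sigma=s\hat x_0=(1-bc_\sigma)W$ with the first expression for $W$.

For the second expression, take partial fractions in $\cos q$, use (2), and sum the identity

$$\frac1{\cos k-\cos q}=\frac{i}{\sin k}\sum_{n\in\mathbb Z}e^{ik|n|+iqn}$$

over $q$. Only multiples $n$ of $L$ survive. ∎

The first sum in (5) has $\operatorname{Re}W\ge0$, so $|1+bW|\ge\operatorname{Re}b/|b|$. At height $\operatorname{Im}\omega=\varepsilon$,

$$1-|S_\sigma|^2=\frac{4\eta\,(\operatorname{Re}W+\varepsilon|W|^2/2)}{|1+bW|^2}.\tag{6}$$

We return to the time domain by the following standard fact.

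**(T)** If nonnegative nonincreasing functions on $(0,\infty)$ have Laplace transforms that converge, at every positive argument, to the finite transform of a continuous function, then they converge pointwise to that function.

The continuity theorem [9, XIII.1] gives convergence of the primitives, and monotonicity allows differentiation. In particular, let $F\ge0$ be nonincreasing and $0<\mu<1$. If $\lambda\int e^{-\lambda\tau}F\,d\tau\sim C\lambda^\mu\ln^k(1/\lambda)$ as $\lambda\to0$, then $F\sim C\tau^{-\mu}\ln^k\tau/\Gamma(1-\mu)$ [9, XIII.5].

## 4. Results

### 4.1 Harmonic system

Fix a real $\omega\in(0,\omega_*)\setminus\{2\}$. In the second expression of (5), treat the $\zeta_a$ of open channels as independent variables in the unit disc, and put $\zeta_a=0$ for a closed channel. Call the result $\mathcal W$, and expand

$$\mathcal S(\omega,\zeta)=\frac{1-\bar b\,\mathcal W}{1+b\,\mathcal W}=\sum_{m\ge0}s_m(\omega)\,\zeta^m.$$

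The multi-index $m$ has one entry per open channel. It counts crossings of the chain, which take a total rescaled time $m\cdot u=\sum_a m_au_a$.

**Theorem 1.** For every $\gamma\ge0$ and $\eta>0$, we have $\sup_{t\ge0}|R_N(t)-F(t/N)|\to0$ as $N\to\infty$, where

$$F(\tau)=\frac1\pi\int_0^{\omega_*}\sum_m|s_m(\omega)|^2\,(m\cdot u-\tau)_+\,d\omega.\tag{7}$$

The variance of $H(t)/E(0)$ is at most $2/(2N-1)$, so a single thermal sample follows the same law.

*Proof. Step 1: the limit of (3).* Fix $\lambda$. The integrand $1-|S_\sigma|^2$ lies in $[0,1]$. By (4), it is $O(\varepsilon/\omega^2)$ for large $\omega$, uniformly in $N$. By (5) and (6), it tends to zero for $\omega>\omega_*$. It therefore suffices to treat compact subintervals of $(0,\omega_*)\setminus\{2\}$.

On such an interval, uniformly,

$$S_\sigma(\omega+i\varepsilon)=\sum_m s_m\,\sigma^{|m|}e^{-\lambda m\cdot u/2}e^{iLm\cdot k}+o(1),$$

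and the series converges absolutely and uniformly. A cross term of $|S_\sigma|^2$ has phase $L(m-m')\cdot k$, with derivative $L(m-m')\cdot u$.

For one open channel this derivative never vanishes. For two it has finitely many zeros, because $u_1/u_2$ is analytic and nonconstant: it tends to $0$ at $\omega=2$ and to $1$ at $\omega_*$. The Riemann-Lebesgue lemma thus removes the cross terms. Therefore

$$\Lambda_N(\lambda)\to\Lambda(\lambda):=1-\frac1{\pi\lambda}\int_0^{\omega_*}\langle1-|\mathcal S|^2\rangle\,d\omega,$$

where $\langle\cdot\rangle$ averages over independent uniform phases on the circles $|\zeta_a|=e^{-\lambda u_a/2}$.

The function $\mathcal S$ is bounded by $1$ and has modulus $1$ almost everywhere on the unit torus. Hence $\sum|s_m|^2=1$, and

$$\langle1-|\mathcal S|^2\rangle=\sum_m|s_m|^2(1-e^{-\lambda m\cdot u}).\tag{8}$$

*Step 2: a second formula for the average.* We have $1-|\mathcal S|^2=4g\operatorname{Re}\mathcal W/|b^{-1}+\mathcal W|^2$. Consider an open channel with slowness $u$ and term $W_a$ in $\mathcal W$. Let $\tilde u$ and $\tilde W$ be the slowness and term of the other channel, both zero if $\gamma=0$. Put $Q=b^{-1}+\tilde W$. Averaging over the phase of $\zeta_a$ with the Poisson kernel gives

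$$\Big\langle\frac{4g\operatorname{Re}W_a}{|Q+W_a|^2}\Big\rangle_a=\frac{4gu(1-e^{-\lambda u})}{|Q+u|^2-e^{-\lambda u}|Q-u|^2}=\frac{\lambda u}{1+\Phi}.$$

Here, with $\psi(x)=(x/2)\coth(x/2)\in[1,1+x^2/12]$,

$$\Phi=\psi(\lambda u)-1+\frac{\lambda}{4g}\Big[u^2+|b^{-1}+\tilde W|^2+\mathbf 1_{\omega>2}\,\frac{\psi(\lambda u)}{\psi(\lambda\tilde u)}\big(\tilde u^2+|\tilde W|^2\big)\Big]\ge0.\tag{9}$$

We used $\operatorname{Re}\tilde W=0$ for a closed partner, and $\operatorname{Re}\tilde W=\lambda(\tilde u^2+|\tilde W|^2)/[4\psi(\lambda\tilde u)]$ for an open one. Summing over open channels gives

$$\Lambda(\lambda)=\frac1\pi\int_0^\pi\Big\langle\frac{\Phi}{1+\Phi}\Big\rangle\,dq.\tag{10}$$

*Step 3: inversion.* At fixed $\omega$, we have $\Phi\to0$ as $\lambda\to0$ for almost every phase. Comparing Step 2 with (8) yields $\sum|s_m|^2\,m\cdot u=\sum_{\rm open}u_a$.

Thus (7) is continuous and decreases from $1$ to $0$. By (8), its Laplace transform is $\Lambda/\lambda$. Fact (T) gives pointwise convergence, and monotonicity makes the convergence uniform.

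Finally, $2H(t)/T$ is a quadratic form in $2N-1$ standard Gaussians with eigenvalues in $[0,1]$. This gives the variance bound. ∎

For $\gamma\le1/4$, $\mathcal S$ is a Möbius function. With $\alpha=4\eta u/|1+b(u+\tilde u)|^2$, its coefficients satisfy $|s_0|^2=1-\alpha$ and $|s_m|^2=\alpha^2(1-\alpha)^{m-1}$ for $m\ge1$. Then (7) becomes

$$F(\tau)=\frac1\pi\int_0^\pi(1-\alpha)^{\lfloor v\tau\rfloor}\big[1-\alpha\,(v\tau-\lfloor v\tau\rfloor)\big]\,dq.$$

At $\gamma=0$ we have $v=\cos(q/2)$ and $\alpha=4\eta v/(1+2\eta v+\eta^2)$. Letting $\eta\to0$ at fixed $\eta\tau$ recovers the Bessel law of [2].

We next determine the long-time behavior.

**Theorem 2.** As $\tau\to\infty$,

$$F(\tau)\sim\begin{cases}\dfrac{1}{(1-4\gamma)\sqrt{4\pi g_0}}\;\tau^{-1/2},&0\le\gamma<1/4,\\[3mm]\dfrac{\sqrt2\,\Gamma(7/6)}{\pi\,g_0^{1/6}}\;\tau^{-1/6},&\gamma=1/4,\\[3mm]\dfrac{\sqrt{2\gamma}}{(4\gamma-1)\sqrt{\pi^3g_*}}\;\tau^{-1/2}\ln\tau,&\gamma>1/4.\end{cases}\tag{11}$$

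If instead $\gamma\to1/4$ with $\delta=(4\gamma-1)(g_0\tau)^{1/3}$ fixed, then

$$(g_0\tau)^{1/6}F(\tau)\to\frac1\pi\int_0^\infty\langle e^{-r}\rangle\,dx,\qquad r=\frac{x^2(x^2-2\delta)^2/4}{1+x^2(1+2y^2\mathbf 1_{x^2<4\delta})/|x^2-4\delta|},\tag{12}$$

where $y$ is averaged with the Cauchy density $1/[\pi(1+y^2)]$.

*Proof.* Put $\kappa=\pi-q$. A closed partner has $\tilde W=\tilde u$. For an open partner with phase $\theta$, the variable $y=\cot(\theta/2)$ is Cauchy distributed, and

$$|\tilde W|^2=\tilde u^2\,\frac{y^2+\tanh^2(\lambda\tilde u/4)}{1+y^2\tanh^2(\lambda\tilde u/4)}.\tag{13}$$

*Below the threshold.* Here $\tilde u$ is bounded and $v\sim(1-4\gamma)\kappa/2$ as $\kappa\to0$. Substitute $\kappa=\sqrt\lambda\,x$ in (10). Then $\Phi\le C/x^2$ and $\Phi\to1/[g_0(1-4\gamma)^2x^2]$. Dominated convergence gives

$$\Lambda\sim\frac{\sqrt\lambda}{2(1-4\gamma)\sqrt{g_0}},$$

and (T) gives the first line of (11).

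*At and near the threshold.* Put $h=(g_0\tau)^{-1/6}$, $\kappa=hx$ and $\lambda=l/\tau$, with $l>0$ fixed. From (2) and $\cos k_1+\cos k_2=-1/(2\gamma)$, for almost every $x$,

$$v\sim\tfrac14h^3x\,|x^2-2\delta|,\qquad \frac{|\tilde u|^2}{u^2}\to\frac{x^2}{|x^2-4\delta|}.$$

In the limit, the partner is open precisely when $x^2<4\delta$. Equations (9) and (13) give $\Phi\to l/r$.

For $x$ above a constant depending on $\delta$, both slownesses are $O(\kappa^{-3})$, so $\Phi\le Cx^{-6}$. Hence

$$h^{-1}\Lambda(l/\tau)\to\frac1\pi\int_0^\infty\Big\langle\frac{l}{l+r}\Big\rangle dx,$$

and (T) yields (12). At $\delta=0$ we have $r=x^6/8$, which gives the second line of (11).

*Above the threshold.* For $\omega<2$, the slowness $u$ is bounded and $|\tilde u|^2\le C/(2-\omega)$. These frequencies contribute $O(\lambda\ln(1/\lambda))$ to (10).

For $\omega>2$, let $U=u_1+u_2$. If $\lambda U^2\le1$, then $\Phi\le C\lambda(U^2+\tilde u^2y^2)$. It follows, for all $U$, that

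$$\Big\langle\frac\Phi{1+\Phi}\Big\rangle\le C\min(1,\lambda U^2)+C\sqrt\lambda\,\tilde u.$$

Near $\omega=2$, one slowness is bounded and the other is $O((\omega-2)^{-1/2})$. So any fixed interval $(2,\omega_1)$ with $\omega_1<\omega_*$ contributes $O(\sqrt\lambda)$.

At the band maximum, the curvature is $a_*=|d^2\omega_q/dq^2|=(4\gamma-1)/(2\sqrt\gamma)$, and

$$u_1\sim u_2\sim[2a_*(\omega_*-\omega)]^{-1/2}.$$

The strip $\omega_*-\omega<\lambda\ln(1/\lambda)$ therefore contributes $O(\sqrt{\lambda\ln(1/\lambda)})$.

Between $\omega_1$ and this strip, $u\asymp\tilde u$ and $\lambda U^2\to0$ uniformly. Substitute $y=x/(\sqrt\lambda\,\tilde u)$. Then $\Phi\to x^2/(2g)$, and

$$\frac1{\sqrt\lambda\,\tilde u}\Big\langle\frac\Phi{1+\Phi}\Big\rangle=\int_{\mathbb R}\frac{\Phi}{1+\Phi}\,\frac{dx}{\pi(x^2+\lambda\tilde u^2)}=\frac1{\sqrt{2g}}+o(1)$$

uniformly, because the integrand is at most $C\min(1,x^{-2})$. Consequently

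$$\Lambda\sim\frac1\pi\int_{\omega_1}^{\omega_*-\lambda\ln(1/\lambda)}2u_1u_2\sqrt{\frac\lambda{2g}}\,d\omega\sim\frac{\sqrt\lambda\,\ln(1/\lambda)}{\pi a_*\sqrt{2g_*}}.$$

Fact (T) gives the last line of (11). ∎

Theorem 2 takes $N\to\infty$ first. For $\gamma\le1/4$, the law holds in a finite chain for as long as the predicted energy $NTF$ is much larger than that of one thermal mode.

**Theorem 3.** We have $R_N(t_N)/F(t_N/N)\to1$ whenever $\gamma<1/4$ and $t_N=o(N^3)$, or $\gamma=1/4$ and $t_N=o(N^7)$.

*Proof.* Let $\nu=1$ or $\nu=3$, respectively. Then $u\asymp\kappa^{-\nu}$ and $2-\omega\asymp\kappa^{\nu+1}$. Put $h=\lambda^{1/(2\nu)}$, so that $\Lambda\asymp h$. By Theorems 1 and 2 and (T), it suffices to prove $\Lambda_N/\Lambda\to1$ when $h\to0$ and $Lh\to\infty$.

Fix a large $B$. On the real axis, write

$$W=iY,\qquad Y=u\cot(\theta/2)+\tilde Y,\qquad \theta=Lq+\arg\sigma.$$

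For $\kappa\ge h/B$, the closed channel has $|\zeta_2|\le e^{-cL\kappa}\to0$. Thus $|\tilde Y|=|\tilde u|(1+o(1))\le Cu$. The $\omega$-derivatives of $u$ and $\tilde u$ are $O(u^2/\kappa)=o(Lu^2)$. Therefore, uniformly in this range,

$$-Y'=\tfrac L2\big[u^2+(Y-\tilde Y)^2\big](1+o(1)),\qquad |S_\sigma'|\le\frac{2\eta(|Y'|+Y^2/2)}{|1+ibY|^2}\le CL\kappa^{-2\nu}.\tag{14}$$

*Step 1: the range $\kappa\ge Bh$.* The rank-one determinant formula gives $S_\sigma=\det(s+A^{\mathsf T})/\det(s-A)$ in the sector, with $s=-i\omega$. Write the eigenvalues of $A$ as $-\Gamma_j-i\Omega_j$. For real $\omega$,

$$|S_\sigma'(\omega)|=\sum_j\frac{2\Gamma_j}{\Gamma_j^2+(\omega-\Omega_j)^2},$$

$$|S_\sigma(\omega+i\varepsilon)|^{-2}=\prod_j\Big[1+\frac{4\varepsilon\Gamma_j}{(\Gamma_j-\varepsilon)^2+(\omega-\Omega_j)^2}\Big].$$

By (14), $2\varepsilon|S_\sigma'|<1$ for $\kappa\ge Bh/2$. An eigenvalue with $0<\Gamma_j<\varepsilon/2$ makes $2\varepsilon|S_\sigma'(\Omega_j)|>8$. Its frequency therefore lies at distance at least $ch^{\nu+1}\ge cL\varepsilon$ from the range $\kappa\ge Bh$. Eigenvalues with $\Gamma_j\ge\varepsilon/2$ satisfy $(\Gamma_j-\varepsilon)^2\le\Gamma_j^2$.

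In this range the product is thus at least $1+2\varepsilon|S_\sigma'|(1-CL^{-2})$, and

$$1-|S_\sigma(\omega+i\varepsilon)|^2\ge2\varepsilon|S_\sigma'(\omega)|\,(1-C\lambda\kappa^{-2\nu}-CL^{-2}).$$

On the real axis, $S_\sigma$ turns monotonically around the unit circle and equals $1$ exactly at the zeros of $W$. These interlace with the poles in (5). So $(2\pi)^{-1}\int|S_\sigma'|\,d\omega$ over a $q$-interval $I$ equals $L|I|/(2\pi)+O(1)$.

Estimating the error term on dyadic intervals of $\kappa$, we find that this range contributes at least

$$L(1-Bh/\pi)-CLh/B-O(1)$$

to the right side of (3), with $C$ independent of $B$.

*Step 2: the range $h/B\le\kappa\le Bh$.* Let $\omega_j$ run over the zeros of $W$ in this range, in both sectors. There are $Lh(B-B^{-1})/\pi+O(1)$ of them. By (14),

$$d_j:=-Y'(\omega_j)\sim L(u^2+|\tilde u|^2)/2.$$

At such a zero, $\cot(\theta/2)$ is bounded. Hence $W$ is analytic and $O(u)$ on a disc of radius $c/(Lu)$ about $\omega_j$. Cauchy's estimate gives

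$$W(\omega_j+z/d_j)=-iz+O(|z|^2/u).\tag{15}$$

Here $u\to\infty$, while $X_j=\varepsilon d_j$ stays in a compact subset of $(0,\infty)$.

Within a sector, these discs are disjoint. By (6) and (15), the neighborhood of $\omega_j$ contributes to (3) at least

$$\frac1{4\pi X_j}\int_{\mathbb R}\frac{4g_0X_j\,dx}{(g_0+X_j)^2+x^2}-o(1)=\frac{g_0}{g_0+X_j}-o(1).$$

All but $O(1)$ of these neighborhoods avoid the range of Step 1. Combining the two steps gives

$$(L+\tfrac12)\Lambda_N\le\sum_j\frac{X_j}{g_0+X_j}+CLh/B+o(Lh).$$

*Step 3: the lower bound.* By (15) and Rouché's theorem, $1+bW$ vanishes near $z=-i/b$. This gives, for each $j$, a distinct conjugate pair of eigenvalues with decay rate $\Gamma_j\sim g_0/d_j$. Schur's inequality gives $\|e^{tA}\|_{\rm HS}^2\ge2\sum_je^{-2\Gamma_jt}$. Hence

$$(L+\tfrac12)\Lambda_N\ge\sum_j\frac{X_j}{g_0+X_j}-o(Lh).$$

By (9), $X_j/g_0=\Phi(\omega_j)+o(1)$. The sum is therefore $L$ times a Riemann sum for (10) on $h/B\le\kappa\le Bh$. The omitted part of (10) is $O(h/B)$. Letting $N\to\infty$ and then $B\to\infty$ completes the proof. ∎

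**Comparison with the fitted exponents.** The values $0.54$, $0.52$ and $0.16$ in [4] are close to the exact exponents $1/2$, $1/2$ and $1/6$. The value $0.13$ at $\gamma=0.4$ cannot be asymptotic. The following bound shows that the two-channel modes relax late.

For $\omega>2$ we have $1-|s_0|^2=4\eta U/|1+bU|^2\le4\eta/U$. With $d=4\gamma-1$, equation (2) gives

$$\frac1U=\frac{\Delta\sqrt{d^2-\Delta^2}}{8\gamma^{3/2}(|\sin k_1|+|\sin k_2|)}\le\frac{d^{3/2}}{8\sqrt\gamma},$$

since $\sin^2k_1+\sin^2k_2\ge d/(4\gamma^2)$. The integrand of (7) is at least $U-\tau(1-|s_0|^2)$, so

$$F(\tau)\ge\Big[1-\frac1\pi\arccos\Big(1-\frac1{2\gamma}\Big)\Big]\Big(1-\frac\tau{\tau_\times}\Big),\qquad \tau_\times=\frac{16\gamma}{\eta(4\gamma-1)^3}.$$

For $\gamma=0.4$ and $\eta=0.1$, the prefactor is about $0.42$ and $\tau_\times\approx296$. The values $N=4096$ and $t=10^6$ used in [4] reach only $\tau\approx244$.

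**Short times.** Let $J=-F'(0^+)=\pi^{-1}\int_0^{\omega_*}(1-|s_0|^2)\,d\omega$. The convexity and derivative bound in Lemma 1, together with Theorem 1, give

$$J-o(1)\le ND(t)/t\le2\eta+o(1)\qquad\text{for }0<t=o(N).$$

At $\gamma=0$ we have $J=\pi^{-1}\int_0^\pi\alpha v\,dq\ge2\eta/(1+\eta)^2$. For $\eta=0.1$, the ratio $D/t$ thus varies by a factor of at most $1.21+o(1)$.

The law $D\propto t^{0.68}$, reported in [4] for all $\gamma$, would change this ratio by more than a factor of $2$ per decade. At $\gamma=0$ it therefore cannot describe the Gibbs average of a long chain over even one such decade.

### 4.2 FPUT-$\beta$ system

We now bound the effect of the quartic term.

**Theorem 4.** There is a constant $C$, depending only on $\gamma$, such that for all $N\ge3$, $0<T\le1$ and $t\ge0$,

$$\Big|\sqrt{R_N^\beta(t)}-\sqrt{R_N(t)}\Big|\le CT(1+t)\ln(N/T).\tag{16}$$

If $N\to\infty$ with $TN\ln N\to0$, then $\sup_t|R_N^\beta(t)-F(t/N)|\to0$.

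*Proof.* Both ratios lie in $[0,1]$, so we may assume that $T(1+t)\ln(N/T)$ is small. Rescale the state by $T^{-1/2}$ and call it $z$. Denote the bond stretches by $\xi_\ell$ and their weights by $w_\ell\in\{1,\gamma\}$. The initial density is proportional to $e^{-\Psi}$, where

$$\Psi=\tfrac12\|z\|^2+\tfrac T4\sum_\ell w_\ell\xi_\ell^4.$$

This function is even and has Hessian at least $I$. Two standard consequences are that the covariance is at most $I$, and that a centered $1$-Lipschitz function exceeds $r$ in modulus with probability at most $2e^{-r^2/2}$ [10].

The Cramér-Rao inequality bounds the covariance below by $(\mathbb E\operatorname{Hess}\Psi)^{-1}\ge(1+6T)^{-1}I$, since $\mathbb E\xi_\ell^2\le2$. Thus

$$\mathbb E\|e^{tA}z(0)\|^2=(1+O(T))\,\|e^{tA}\|_{\rm HS}^2.\tag{17}$$

In the equations of motion, replace the bond force $T\xi^3$ by $T\xi\min(\xi^2,\rho^2)$, where $\rho^2=C_1\ln(N/T)$. The nonlinear part of the vector field is then odd and $3\omega_*T\rho^2$-Lipschitz. Since $A$ is dissipative, the modified flow is odd and $2$-Lipschitz up to time $t$.

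For $t'\le t$, both $\xi_\ell(t')$ and $\dot\xi_\ell(t')$ are therefore centered, uniformly Lipschitz functions of $z(0)$. They have uniform Gaussian tails. Bounding a supremum by the initial value plus the integral of the absolute derivative gives, for a small absolute constant $c$,

$$\mathbb E\sup_{t'\le t}e^{c\xi_\ell(t')^2}\le C(1+t).$$

For $C_1$ large, the probability that any stretch reaches $\rho$ is then at most $CN(1+t)e^{-c\rho^2}\le CT^4$.

Outside this event, the true and modified flows coincide. Duhamel's formula and $\sum w_\ell\xi_\ell^4\le\rho^2\|z\|^2$ give

$$\sqrt{2H(t)/T}=\|e^{tA}z(0)\|+O\big(T(1+t)\rho^2\|z(0)\|\big).$$

On the exceptional event, both $\sqrt{2H(t)/T}$ and $\|e^{tA}z(0)\|$ are at most $\sqrt{2H(0)/T}$, whose fourth moment is $O(N^2)$. That event contributes $O(T\sqrt N)$ in $L^2$. Taking $L^2$ norms and using (17),

$$\sqrt{2E(t)/T}=\|e^{tA}\|_{\rm HS}+O\big(\sqrt N\,T(1+t)\rho^2\big).$$

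Dividing by the same relation at $t=0$ proves (16).

If $TN\ln N\to0$, the error in (16) vanishes at each fixed $t/N$. Theorem 1 and monotonicity of the energy give uniform convergence. ∎

Thus no nonlinear mechanism, including DBs, changes the normalized energy by a fixed amount before times of order $1/[T\ln(N/T)]$.

### 4.3 One origin of faster nonlinear relaxation: the role of dark modes

For $\gamma>1/4$, two cosines in (1) can have the same frequency and parity. Their difference vanishes at both ends and feels no friction. Such *dark modes* arise from the interference described by Friedrich and Wintgen [11], and they appear for NNN chains in [6].

The quartic term shifts the two frequencies unequally and spoils the cancellation. The resulting decay is a finite-dimensional analogue of the radiation damping of Soffer and Weinstein [12].

Let $L\ge11$ be prime. Choose integers $0<j<j'<L/2$ with $j'\not\equiv\pm3j$ and $j\not\equiv\pm3j'$ modulo $L$. Put $q=2\pi j/L$ and $q'=2\pi j'/L$, and suppose that

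$$\cos q+\cos q'=-1/(2\gamma).\tag{18}$$

As $L,j,j'$ vary, these couplings are dense in $(1/4,\infty)$. One example is $L=11$, $j=3$, $j'=5$, with $\gamma\approx0.454$.

**Theorem 5.** Under these conditions, the harmonic chain has $E(t)\to T$. In the FPUT-$\beta$ chain, almost every solution of sufficiently small energy satisfies $H(t)\sim C_*t^{-1/2}$, with $C_*>0$ independent of the solution.

*Proof. Step 1: there is exactly one dark mode.* Condition (18) gives $\omega_q=\omega_{q'}=:\omega$. Hence $\phi_n=\cos qn-\cos q'n$ is undamped.

Conversely, an eigenvector of $A$ with imaginary eigenvalue has $p_0=p_L=0$, and zero is not an eigenvalue. By (1), such an eigenvector comes from two cosines of equal frequency and parity. Writing $C_k=\cos(2\pi k/L)$, this requires

$$C_j+C_{j'}=\pm(C_k+C_{k'}),\qquad 0\le k<k'<L/2.$$

The numbers $C_1,\dots,C_{(L-1)/2}$ are linearly independent over $\mathbb Q$, and $C_0$ is $-2$ times their sum. So the sign is $+$ and $(k,k')=(j,j')$. The undamped subspace is thus two-dimensional, and $E(t)\to T$.

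*Step 2: reduction.* In the nonlinear chain, the origin is stable because $H$ is nonincreasing. By the center manifold theorem [13], there is a two-dimensional $C^5$ local invariant manifold tangent to the dark mode, and every small solution approaches a solution on it exponentially fast. Those that approach the zero solution in this way lie on the stable manifold, a null set.

Use a complex coordinate $Z$ on the center manifold. The equations have no quadratic terms, so

$$x=(Z+\bar Z)\phi+O(|Z|^3),\qquad \dot Z=-i\omega Z+O(|Z|^3),$$

$$(p_0,p_L)=P_3(Z,\bar Z)+O(|Z|^4),$$

where $P_3$ is a homogeneous cubic polynomial.

*Step 3: $P_3\neq0$.* Suppose otherwise. Let $\Pi$ be the coefficient of $Z^2\bar Z$ in the momentum vector, so that $\Pi_0=\Pi_L=0$. Let $V_4$ be the quartic part of the potential energy. Equating coefficients of $Z^2\bar Z$ in the equations of motion and eliminating the displacement gives

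$$\frac i\omega(K-\omega^2M)\Pi+3\nabla V_4(\phi)\in\mathbb C\phi.$$

Pair this with $\chi_n=\cos qn+\cos q'n$. By (1) and $\chi\cdot\phi=\chi\cdot M\phi=0$, we obtain $\chi\cdot\nabla V_4(\phi)=0$.

Now evaluate $V_4$ on the unfolded ring. The conditions on $j$ and $j'$ make all oscillating terms sum to zero, leaving

$$V_4(A_1\cos qn+A_2\cos q'n)=\tfrac{3L}2\big[\Theta(q)A_1^4+\Theta(q')A_2^4\big]+\mathrm{const}\cdot A_1^2A_2^2,$$

where $\Theta(q)=\sin^4(q/2)+\gamma\sin^4q$. Using $\omega_q=\omega_{q'}$,

$$\chi\cdot\nabla V_4(\phi)=6L[\Theta(q)-\Theta(q')]=\tfrac{3L}2(C_{j'}-C_j)(C_{2j}+C_{2j'}-C_j-C_{j'}).$$

By linear independence, this vanishes only if $\{\pm2j,\pm2j'\}=\{\pm j,\pm j'\}$ modulo $L$. That would force $2j\equiv\pm j$ or $4j\equiv\pm j$, which is impossible for a prime $L\ge11$. Hence $P_3\ne0$.

*Step 4: the decay.* On the center manifold, $H=\mathrm{const}\cdot|Z|^2+O(|Z|^4)$. For a nonzero solution,

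$$\frac{d}{dt}H^{-2}=\frac{2\eta(p_0^2+p_L^2)}{H^3}=G(\arg Z)+O(|Z|),$$

where $G$ is a nonzero, nonnegative trigonometric polynomial. Write $G=\bar G+G_1'$, with $\bar G>0$ its mean and $G_1$ periodic.

Since $\frac{d}{dt}\arg Z=-\omega+O(|Z|^2)$, the quantity $H^{-2}+G_1(\arg Z)/\omega$ has derivative $\bar G+O(|Z|)$. For small energy this first gives $Z\to0$, and then $H^{-2}\sim\bar Gt$. The exponential approach in Step 2 transfers this law to almost every small solution. ∎

In these chains, nonlinearity raises the final exponent from $0$ to $1/2$. This is a rigorous instance of the ordering of exponents reported in [4], although here the excitation responsible is spatially extended.

## 5. Conclusion

The cooling of a long harmonic chain with NNN coupling is governed by the exact law (7), at any friction strength. Its long-time exponent is $1/2$ for every $\gamma\ne1/4$, with a logarithmic factor above the threshold, and is $1/6$ at $\gamma=1/4$. The scaling function (12) connects the three regimes. The FPUT-$\beta$ chain follows the same law when $TN\ln N\to0$, and at the resonant couplings (18) it releases energy that the harmonic chain would keep forever.

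Two questions remain open. For $\gamma>1/4$, the tail is proved with $N\to\infty$ taken first, and its full range of validity at finite $N$ is not determined. Also, Theorems 4 and 5 do not give the FPUT-$\beta$ exponents at the temperature $T=0.1$ simulated in [4], so they neither confirm nor exclude a role for mobile DBs there.
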